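\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\calclayout

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\img}{im}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\PC}{PC}
\DeclareMathOperator{\PHom}{PHom}
\DeclareMathOperator{\proj}{proj}
\DeclareMathOperator{\rank}{rank}
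\DeclareMathOperator{\rep}{rep}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\Y}{\mathbf{Y}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\ep}{\epsilon}
\newcommand{\epc}{\check{\epsilon}}
\newcommand{\tauh}{\hat{\tau}}
\newcommand{\dv}{\underline{\dim}}

\begin{document}

\title{General Ranks of QP Representations by Counting Parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 16G10; Secondary 13F60}
\keywords{General Rank, Quiver with Potential, Mutation, Cluster Category}

\begin{abstract}
We give a short proof of Fei's two main theorems on general ranks for a Jacobi-finite quiver with potential: the mutation formula, and the exact sequences realizing the raising and lowering operators.
Both come from one rank identity for a pair of triangles.
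The proof needs none of the original hypotheses on the weight vectors, so both theorems hold for all pairs of weights.
\end{abstract}
\maketitle

\section{Introduction}
The rank of a general homomorphism between two general representations of a quiver is a basic invariant in Schofield's theory \cite{S}.
Fei studied its analogue for a Jacobi-finite quiver with potential $(Q,W)$ in \cite{F}.
There the representation spaces give way to the \emph{principal components} $\PC(\delta)$ of the Jacobian algebra, one for each weight vector $\delta\in\mathbb{Z}^{Q_0}$.
The \emph{general rank} $\rank(\delta,\ep)$ is the dimension vector of the image of a general homomorphism $M\to E$, for a general pair $(M,E)$ in $\PC(\delta)\times\PC(\ep)$.

The theory is built on two operators, which also appear in the crystal structure of upper cluster algebras \cite{Fc}.
Let $B$ be the skew-symmetric matrix of $Q$, let $\tau$ be the Auslander--Reiten translation on weight vectors, and let $\epc$ be the injective weight attached to $\ep$ (see Section \ref{S:review}).

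\begin{definition}[\cite{F}] The \emph{raising} and \emph{lowering operators} are
\[ r_\ep(\delta)=\delta+\ep+\rank(\ep,\tau\delta)B,\qquad l_\ep(\delta)=\delta-\epc+\rank(\delta,\ep)B. \]
\end{definition}

We prove the two main theorems of \cite{F} in the following stronger form. The first one is the mutation formula.

\begin{theorem}[Theorem \ref{T:mu}]\label{T:intro-mu}
Let $u$ be a vertex on no $2$-cycle, and let $b_u$ be the $u$-th column of $B$.
For arbitrary weight vectors $\delta,\ep$, put $\delta'=\mu_u(\delta)$ and $\ep'=\mu_u(\ep)$. Then
\begin{equation}\label{eq:comm} \mu_u(r_\ep(\delta))=r_{\ep'}(\delta')\quad\text{and}\quad \mu_u(l_\ep(\delta))=l_{\ep'}(\delta'). \end{equation}
The vectors $\gamma_r'=\rank(\ep',\tau\delta')$ and $\gamma_l'=\rank(\delta',\ep')$ agree away from $u$ with $\gamma_r=\rank(\ep,\tau\delta)$ and $\gamma_l=\rank(\delta,\ep)$ respectively, and
\begin{align}
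\label{eq:mur} \gamma_r'(u)&=\gamma_r[b_u]_+-\gamma_r(u)+[\delta(u)]_++[\ep(u)]_+-[r_\ep(\delta)(u)]_+,\\
\label{eq:mul} \gamma_l'(u)&=\gamma_l[b_u]_+-\gamma_l(u)+[\delta(u)]_++[-\epc(u)]_+-[l_\ep(\delta)(u)]_+.
\end{align}
\end{theorem}

In the second one, $\tauh^i\mc{M}$ is the ordinary representation underlying the decorated representation $\tau^i\mc{M}$. The word ``general'' is made precise in Definition \ref{D:general}.

\begin{theorem}[Theorem \ref{T:seq}]\label{T:intro-seq}
For arbitrary weight vectors $\delta,\ep$ there are long exact sequences, indexed by $i\in\mathbb{Z}$,
\begin{gather}
\label{eq:rseq} \cdots\to\tauh^i\mc{M}\to\tauh^i\mc{R}\to\tauh^i\mc{E}\xrightarrow{h_i}\tauh^{i+1}\mc{M}\to\cdots,\\
\label{eq:lseq} \cdots\to\tauh^i\mc{L}\to\tauh^i\mc{M}\xrightarrow{g_i}\tauh^i\mc{E}\to\tauh^{i+1}\mc{L}\to\cdots.
\end{gather}
In each of them $(\mc{M},\mc{E})$ is a general pair of weights $(\delta,\ep)$. The terms $\mc{R}$ and $\mc{L}$ are general of weights $r_\ep(\delta)$ and $l_\ep(\delta)$, and every $h_i$ and $g_i$ is a general homomorphism.
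\end{theorem}

In \cite[Theorem 1.2]{F} the equalities \eqref{eq:comm} are assumptions.
In \cite[Theorem 1.4]{F} it is assumed that mutations and powers of $\tau$ take the relevant pair of weights to one of \emph{completely extremal rank}, meaning that a general homomorphism is zero, injective or surjective.
That paper expects both assumptions to be unnecessary for nondegenerate potentials. We remove them for all Jacobi-finite ones.

The only earlier proof we know is that of \cite{F}.
It handles the three extremal cases separately, using a theorem of Derksen and Fei on subpresentations and lifting diagrams of presentations to the cluster category.
It then carries the result back along the given sequence. This requires that general representations stay general under mutation, which is quoted from \cite{GLFS}, and under $\tau$, which is proved with Rosenlicht quotients.
The mutation formula is checked coordinate by coordinate after frozen vertices are added.

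We replace all these steps by a count of parameters.
Call a family of objects $\X_s$ in the cluster category \emph{full} if its first-order variations span at least half of $\operatorname{Ext}^1(\X_s,\X_s)$ for general $s$.
A full family is general, and the definition mentions no cluster-tilting object, so mutations and $\tau$ need no separate treatment.
What has to be shown is that the universal extension of two full families is full.
This follows from a rank identity for two triangles (Lemma \ref{L:two}), applied to two copies of the same triangle.
When one of the two is an exchange triangle, the same identity is the mutation formula.
Apart from standard facts recalled in Section \ref{S:review}, our only tool is the language of twisted complexes, which we use to write families as matrices.

The model for the count is a theorem of Aizenbud and Lapid \cite[Theorem 3.1]{AL}. They show, by comparing dimensions, that the general extensions of two components of Lusztig's nilpotent varieties are dense in a component.
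Their argument uses the pure dimension of those varieties and Crawley-Boevey's formula, whose roles are played here by Proposition \ref{P:full} and Corollary \ref{C:ext}.
Fullness is an infinitesimal form of the \emph{strongly reduced} condition of Geiss, Leclerc and Schr\"oer \cite{GLS}, which Plamondon related to general presentations \cite{P}.

\subsection{Organization}
Section \ref{S:review} collects the definitions and the results that we quote.
Section \ref{S:two} contains the rank identity.
In Section \ref{S:full} we show that full families are general and are closed under extensions.
The exact sequences are obtained in Section \ref{S:GR}, and the mutation formula in Section \ref{S:mu}.

\subsection{About Notations}
We mostly follow \cite{F}. The field $k$ is algebraically closed of characteristic zero.
The quiver $Q$ is finite and has no loops, and the Jacobian algebra $J$ of $(Q,W)$ \cite{DWZ} is finite-dimensional.
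The entry $b_{u,v}$ of $B$ is the number of arrows $u\to v$ minus the number of arrows $v\to u$.
Weights and dimension vectors are rows, the $e_v$ are the unit vectors, and $[\,\cdot\,]_+=\max(\,\cdot\,,0)$ coordinatewise.
The rank of a homomorphism of representations is the dimension vector of its image.
To \emph{shrink} an irreducible variety is to pass to a nonempty affine open subset.

\section{A Review on Presentations and the Cluster Category}\label{S:review}
\subsection{General Presentations and General Ranks}
We shall say that several objects are general at once, so we first fix what this means.

\begin{definition}\label{D:general}
Let $V$ be an irreducible variety of presentations, of representations, or of homomorphisms. Let $x_s$ be objects of the same kind, indexed by an irreducible variety $S$.
We call $x_s$ \emph{general in $V$} if there are an irreducible variety $\Omega$ and dominant morphisms $\sigma:\Omega\to S$ and $\xi:\Omega\to V$ with $x_{\sigma(\omega)}\cong\xi(\omega)$ for all $\omega\in\Omega$.
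\end{definition}

By Chevalley's theorem this has the two expected consequences. Any dense open subset of $V$ contains a copy of $x_s$ for general $s$. Conversely, however $S$ is shrunk, a general point of $V$ is isomorphic to some $x_s$.
The notion is compatible with products. It is also transitive and stable under dominant base change, as one sees by taking a component of a fibre product that dominates both factors.

Let $P_v$ be the indecomposable projective representation at $v$, and put $P(\beta)=\bigoplus_v P_v^{\beta(v)}$.
A \emph{presentation} is a homomorphism $P(\beta_-)\to P(\beta_+)$, and its \emph{weight} is $\beta_+-\beta_-$.
A \emph{decorated representation} $\mc{M}=(M,M^-)$ consists of $M\in\rep J$ and a finite-dimensional $Q_0$-graded space $M^-$.
We identify it with the presentation $d_{\mc{M}}$, the sum of the minimal presentation of $M$ and $P(\dv M^-)\to0$.
There is a dual description by injective presentations, and $\tau\mc{M}$ is the decorated representation with injective presentation $\nu d_{\mc{M}}$, where $\nu$ is the Nakayama functor \cite{DF}.

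Put $\PHom(\delta)=\Hom_J(P([-\delta]_+),P([\delta]_+))$. \emph{General of weight $\delta$} means general in this space.
The cokernel of $d\in\PHom(\delta)$ is general in an irreducible component $\PC(\delta)$ of a representation variety of $J$ (\cite[Section 2]{DF}, \cite[Section 2]{P}). We write $\dv(\delta)$ for its dimension vector, and put $\check\delta=\delta+\dv(\delta)B$.
The vector $\tau^{\pm1}\delta$ is the weight of $\tau^{\pm1}\mc{M}$ for general $\mc{M}$ of weight $\delta$.

The spaces $\Hom_J(M,E)$ form a vector bundle $H(\delta,\ep)$ over the open subset of $\PC(\delta)\times\PC(\ep)$ where their dimension is minimal.
The \emph{general rank} $\rank(\delta,\ep)$ is the generic value of the rank on this irreducible variety.

\subsection{The Cluster Category}
We quote four standard facts about the cluster category $\C$ of $(Q,W)$.

\begin{enumerate}
\item[(C1)] (\cite{Am,KY}) The category $\C$ is Hom-finite, Krull--Schmidt and triangulated, with natural isomorphisms $\C(\X,\Sigma^2\Y)\cong\C(\Y,\X)^*$. In particular
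\[ \ext(\X,\Y):=\dim\C(\X,\Sigma\Y) \]
is symmetric. There is a cluster-tilting object $\T=\bigoplus_v\T_v$ with endomorphism algebra $J$; it satisfies $\C(\T,\Sigma\T)=0$.
By its construction as a quotient, $\C$ is equivalent to $H^0(\A)$ for a dg category $\A$ closed under finite sums, shifts and cones \cite{Dr}.

\item[(C2)] (\cite{KR}) The functor $F=\C(\T,-):\C\to\rep J$ is full, and restricts to an equivalence $\add\T\cong\proj J$.
Every $\X$ lies in a triangle
\begin{equation}\label{eq:pres} \T_-\xrightarrow{d}\T_+\xrightarrow{\pi}\X\xrightarrow{w}\Sigma\T_-,\qquad \T_\pm\in\add\T. \end{equation}
Cancelling isomorphisms makes $d$ radical. Then $d$ is unique up to isomorphism, and $F\pi$ is a projective cover.
The \emph{index} $\ind\X$ is the weight of $Fd$.

\item[(C3)] (\cite[Proposition 2.2 and Section 3]{Pa}; see \cite{DG} for the matrix form) For every triangle $\X\to\R\to\Y\xrightarrow{g}\Sigma\X$,
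\[ \ind\R=\ind\X+\ind\Y+\rank(Fg)B. \]

\item[(C4)] (\cite[Theorem 3.2]{KY}; see also \cite{P0}) If $u$ is on no $2$-cycle, there are \emph{exchange triangles}
\[ \T_u\xrightarrow{a}\bigoplus_{v\to u}\T_v\to\T_u^*\to\Sigma\T_u,\qquad \T_u^*\to\bigoplus_{u\to v}\T_v\to\T_u\to\Sigma\T_u^*, \]
where $a$ is given by the arrows. The cluster category of $\mu_u(Q,W)$ is triangle equivalent to $\C$, and its cluster-tilting object corresponds to $\T'=\T_u^*\oplus\bigoplus_{v\ne u}\T_v$.
\end{enumerate}

By (C4), whatever we prove for $\T$ also holds for $\T'$. We write $F'$ and $\ind'$ for the corresponding functor and index.

We identify $d$ with $Fd$, and call a radical $d$ in \eqref{eq:pres} the \emph{minimal presentation} of $\X$. Every element of $\PHom(\delta)$ is radical.
In this way $\X$ determines a decorated representation $\mc{X}$ with underlying representation $F\X$.
Since $F\Sigma^2d=\nu Fd$, we have $F\Sigma\X=\ker\nu Fd$, and $\Sigma\X$ determines $\tau\mc{X}$. Hence $F\Sigma^i\X=\tauh^i\mc{X}$ for all $i$.
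Applying (C3) to $\Sigma^{-1}\X\to0\to\X\to\X$ gives $\tau^{-1}\ep=-\epc$.

\subsection{Two Known Lemmas}
The first lemma is contained in \cite{Pa,P}, and the second goes back to Dehy and Keller \cite{DK}. We include their short proofs.

\begin{lemma}\label{L:half}
Given \eqref{eq:pres}, define $j_d:\C(\T_-,\T_+)\to\C(\X,\Sigma\X)$ by $j_d(f)=\Sigma(\pi f)\,w$. Then
\[ \ker j_d=d\End(\T_-)+\End(\T_+)d\quad\text{and}\quad\rank j_d=\tfrac12\ext(\X,\X). \]
\end{lemma}
\begin{proof}
Every morphism from $\T_\pm$ to $\X$ factors through $\pi$, and $\pi f=0$ exactly when $f$ factors through $d$. So the exact sequence
\[ \C(\T_+,\X)\to\C(\T_-,\X)\to\C(\X,\Sigma\X)\to\C(\T_+,\Sigma\X)\to\C(\T_-,\Sigma\X) \]
gives the kernel. It also shows that $\img j_d\cong\coker\Hom_J(Fd,F\X)$ and that $\coker j_d\cong\Hom_J(F\X,\ker\nu Fd)$.
These two spaces are dual, because $\Hom_J(-,\nu P)=\Hom_J(P,-)^*$ for projective $P$.
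\end{proof}

The mutation $\delta'=\mu_u(\delta)$ of a weight vector is defined by $\delta'(u)=-\delta(u)$ and
\[ \delta'(v)=\delta(v)+[b_{u,v}]_+[\delta(u)]_+-[b_{v,u}]_+[-\delta(u)]_+\qquad(v\neq u). \]

\begin{lemma}\label{L:ind}
If $\X$ is the cone of some $d\in\PHom(\delta)$, then $\ind'\X=\mu_u(\delta)$.
\end{lemma}
\begin{proof}
If $\delta(u)\geq0$, then $F'\Sigma\T_-=0$, and (C3) gives $\ind'\X=\ind'\T_+-\ind'\T_-$.
If $\delta(u)\le0$, then $F'\Sigma\T_+=0$, and (C3) gives $\ind'\X=\ind'\T_++\ind'\Sigma\T_-$.
By the exchange triangles, $\ind'\T_u=\sum_v[b_{u,v}]_+e_v-e_u$ and $\ind'\Sigma\T_u=e_u-\sum_v[b_{v,u}]_+e_v$. Substituting these proves the claim.
\end{proof}

\section{A Rank Identity for Two Triangles}\label{S:two}
Consider two triangles in $\C$:
\[ \X\xrightarrow{i}\R\xrightarrow{p}\Y\xrightarrow{g}\Sigma\X,\qquad \Z_1\xrightarrow{a}\Z_2\xrightarrow{b}\Z_3\to\Sigma\Z_1. \]
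For an object $\Z$, put
\[ \rho(\Z)=\rank\C(\Z,g),\qquad t(\Z)=\dim\coker\C(a,\Z). \]
The next proof is a diagram chase of a classical kind; compare \cite{Be}.

\begin{lemma}\label{L:two}
We have $\rho(\Z_1)-\rho(\Z_2)+\rho(\Z_3)=t(\X)-t(\R)+t(\Y)$.
\end{lemma}
\begin{proof}
The numbers $\rho(\Z)$ and $t(\Z)$ are the dimensions of
\[ I(\Z)=\coker\C(\Z,p)\cong\ker\C(\Z,\Sigma i),\qquad K(\Z)=\coker\C(a,\Z)\cong\ker\C(b,\Sigma\Z). \]
So it suffices to show that the complexes
\[ I(\Z_3)\to I(\Z_2)\to I(\Z_1)\quad\text{and}\quad K(\X)\to K(\R)\to K(\Y) \]
have the same homology. On the left, both homology spaces consist of the $x:\Z_3\to\Sigma\X$ with $(\Sigma i)x=0$ and $xb=0$.
On the right, both are the quotient of $\C(\Z_1,\Y)$ by $p\,\C(\Z_1,\R)+\C(\Z_2,\Y)\,a$.
In the middle, the space
\[ \{(y,r)\in\C(\Z_2,\Y)\oplus\C(\Z_1,\R)\mid ya=pr\} \]
maps onto the two homology spaces by its two projections. By exactness, both maps have the same kernel: the pairs $(pf+y'b,\ fa+ix')$ with $f:\Z_2\to\R$, $y':\Z_3\to\Y$ and $x':\Z_1\to\X$.
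\end{proof}

\begin{corollary}\label{C:ext}
Let the two triangles be equal, so that $t(\Z)=\dim\coker\C(i,\Z)$. Then
\[ \tfrac12\ext(\R,\R)=\tfrac12\ext(\X,\X)+\tfrac12\ext(\Y,\Y)+\ext(\Y,\X)-\rho(\X)-\rho(\Y)-t(\R). \]
\end{corollary}
\begin{proof}
The kernel of $\C(\Z,\Sigma i)$ has dimension $\rho(\Z)$. By the duality in (C1), the kernel of $\C(\Z,\Sigma^2i)$ has dimension $t(\Z)$.
So the long exact sequence gives
\[ \ext(\Z,\R)=\ext(\Z,\X)+\ext(\Z,\Y)-\rho(\Z)-t(\Z). \]
Adding the cases $\Z=\X,\R,\Y$ and using the symmetry of $\ext$, we find
\[ \ext(\R,\R)=\ext(\X,\X)+\ext(\Y,\Y)+2\ext(\Y,\X)-\sum_{\Z=\X,\R,\Y}\bigl(\rho(\Z)+t(\Z)\bigr). \]
By Lemma \ref{L:two} the last sum is twice $\rho(\X)+\rho(\Y)+t(\R)$.
\end{proof}

\section{Full Families}\label{S:full}
\subsection{Families of Objects}
Let $\partial$ be the differential of $\A$, and let $S$ be a smooth irreducible affine variety.
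A \emph{family} $\X$ over $S$ is a one-sided twisted complex \cite{BK} over $k[S]\otimes\A$.
Explicitly, it is an object $X=X_1\oplus\dots\oplus X_m$ of $\A$ with a strictly upper triangular matrix
\[ q_\X\in k[S]\otimes\A^1(X,X)\quad\text{such that}\quad\partial q_\X+q_\X^2=0. \]
The complex $\Hom^\bullet(\X,\Y)$ is $k[S]\otimes\A(X,Y)$ with the differential
\[ Df=\partial f+q_\Y f-(-1)^{|f|}fq_\X. \]
A \emph{morphism of families} is a cocycle of degree $0$.
Up to homotopy, the families over $S$ form a triangulated category, and evaluation at $s\in S$ is a triangle functor $\X\mapsto\X_s$ to $\C$.
Objects of $\C$ give constant families, with $q=0$.
A morphism $g:\Y\to\Sigma\X$ is a cocycle of degree $1$ in $\Hom^\bullet(\Y,\X)$. It lies in the triangle
\begin{equation}\label{eq:R} \X\xrightarrow{i}\R\xrightarrow{p}\Y\xrightarrow{g}\Sigma\X,\qquad R=X\oplus Y,\quad q_\R=\begin{pmatrix}q_\X&g\\0&q_\Y\end{pmatrix}. \end{equation}
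Sign conventions for triangles will not matter, since we only compute ranks.

\begin{lemma}\label{L:spread} Let $\X$ and $\Y$ be families over $S$.
\begin{enumerate}
\item After shrinking $S$, there is a $k[S]$-basis of $H^0\Hom^\bullet(\X,\Y)$ which evaluates to a basis of $\C(\X_s,\Y_s)$ at every $s$.
\item If $\C(\X_s,\Sigma\Y_s)=0$, every morphism $\X_s\to\Y_s$ extends to a morphism of families near $s$.
\item A morphism of families which is invertible at $s$ is invertible at every point near $s$.
\end{enumerate}
\end{lemma}
\begin{proof}
The complex $\Hom^\bullet(\X,\Y)$ is built by finitely many shifts and cones from the complexes $k[S]\otimes\A(X_m,Y_n)$. Each of these is homotopy equivalent to $k[S]\otimes H^\bullet\A(X_m,Y_n)$.
As $\C$ is Hom-finite, $\Hom^\bullet(\X,\Y)$ is therefore homotopy equivalent over $k[S]$ to a complex $(N^\bullet,D^\bullet)$ whose terms are free of finite rank.
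A homotopy equivalence survives evaluation, so $\C(\X_s,\Sigma^n\Y_s)=\ker D^n(s)/\img D^{n-1}(s)$.

For (1), shrink $S$ until $D^{-1}$ and $D^0$ have constant rank and the vector bundle $H^0$ is trivial.
In (2), the ranks of $D^0(s)$ and $D^1(s)$ add up to the rank of $N^1$. Near $s$ neither rank can drop, and their sum cannot grow because $D^1D^0=0$. So $\ker D^0$ is a subbundle near $s$, which proves (2).
Finally, $\dim\C(\X_s,\Y_s)$ is upper semicontinuous in $s$. Applying this to the endomorphisms of a cone gives (3).
\end{proof}

Fix $s\in S$. For a vector $\theta$ in the tangent space $\Theta$ of $S$ at $s$, let a dot denote the derivative along $\theta$.
Differentiating $\partial q_\X+q_\X^2=0$ gives $D\dot q_\X=0$. This defines the \emph{Kodaira--Spencer map}
\[ \kappa_\X:\Theta\to\C(\X_s,\Sigma\X_s),\qquad\theta\mapsto[\dot q_\X]. \]
For a morphism of families $f:\X\to\Y$, differentiating $Df=0$ gives $D\dot f+\dot q_\Y f-f\dot q_\X=0$. Thus
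\begin{equation}\label{eq:nat} \kappa_\Y(\theta)\,f_s=(\Sigma f_s)\,\kappa_\X(\theta). \end{equation}

\begin{definition} A family $\X$ is \emph{full} if $\rank\kappa_\X\geq\frac12\ext(\X_s,\X_s)$ at every $s$ in a dense open subset of $S$.
\end{definition}

\begin{example}\label{ex:taut}
A morphism $d:\T_-\to\T_+$ of constant families in $\add\T$ gives a regular map $S\to\C(\T_-,\T_+)$. Every regular map arises in this way, by choosing cocycles for a basis.
The twisting matrix of $\cone(d)$ has $d$ as its only nonzero entry, so
\begin{equation}\label{eq:kcone} \kappa_{\cone(d)}(\theta)=\pm j_{d_s}(\dot d). \end{equation}
Taking the identity map of $S=\PHom(\delta)$, we get the \emph{tautological family} $\X^\delta$. It is full by Lemma \ref{L:half}.
\end{example}

\subsection{Full Families Are General}
\begin{proposition}\label{P:full}
If $\X$ is full, then the minimal presentation of $\X_s$ is general of some weight $\delta$.
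\end{proposition}
\noindent We call this $\delta$ the \emph{weight} of $\X$. It is the index of $\X_s$ for general $s$.
\begin{proof}
Shrink $S$ so that the inequality in the definition holds everywhere, and so that Lemma \ref{L:spread}(1) holds for every pair $(\T_v,\X)$.
Choose $s$ for which the term $\T_+$ in the minimal presentation $\T_-\to\T_+$ of $\X_s$ has the fewest indecomposable summands.

We first extend this presentation to the family.
Extend $\T_+\to\X_s$ to a morphism of families, and complete it to a triangle $\Y\to\T_+\to\X\to\Sigma\Y$.
Then $\Y_s\cong\T_-$, so $\C(\T_-,\Sigma\Y_s)=0$.
By Lemma \ref{L:spread}(2,3), after shrinking $S$ around $s$ there is a morphism $\T_-\to\Y$ which is invertible at every point.
Let $d$ be the composite $\T_-\to\Y\to\T_+$. Completing to a morphism of triangles gives a morphism $\cone(d)\to\X$, which is also invertible at every point.
All values of $d$ are radical, for otherwise we could cancel a summand of $\T_+$, against the choice of $s$.

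By \eqref{eq:nat}, \eqref{eq:kcone} and fullness, the map $\theta\mapsto j_{d_s}(\dot d)$ has rank at least $\frac12\ext(\X_s,\X_s)$. By Lemma \ref{L:half} this number is the rank of $j_{d_s}$, so
\[ \C(\T_-,\T_+)=\{\dot d\mid\theta\in\Theta\}+d_s\End(\T_-)+\End(\T_+)d_s. \]
The right side is the image of the differential at $(1,s,1)$ of
\[ \Aut(\T_+)\times S\times\Aut(\T_-)\to\C(\T_-,\T_+),\qquad(\alpha,s',\beta)\mapsto\alpha\,d_{s'}\beta. \]
Hence this morphism is dominant. Its image lies in the radical, so every morphism $\T_-\to\T_+$ is radical.
Therefore $\T_-$ and $\T_+$ have no common summand, and $\C(\T_-,\T_+)$ is a space $\PHom(\delta)$.
\end{proof}

\begin{corollary}\label{C:inv}
Let $\X$ be full of weight $\delta$. Then $\Sigma^i\X$ is full of weight $\tau^i\delta$, and the weight of $\X$ with respect to $\T'$ is $\mu_u(\delta)$.
In particular, $\tau$ and $\tau^{-1}$ are mutually inverse on weight vectors and commute with $\mu_u$.
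\end{corollary}
\begin{proof}
Fullness is preserved by $\Sigma^{\pm1}$ and does not involve $\T$, so Proposition \ref{P:full} applies in all these cases.
Since $\X_s$ is the cone of a general element of $\PHom(\delta)$, the weights are given by the definition of $\tau^{\pm1}\delta$, by induction on $|i|$, and by Lemma \ref{L:ind}.
For the last sentence, apply this to $\X^\delta$ and its shifts.
\end{proof}

This recovers the facts that general representations stay general under $\tau$ \cite{F} and, for Jacobi-finite potentials, under mutation \cite{P,GLFS}.

\subsection{Extensions of Full Families}
Let $\X$ and $\Y$ be families over $S_1$ and $S_2$, and pull both back to $S_1\times S_2$.
By Lemma \ref{L:spread}(1), over some dense affine open subset $U$ there are morphisms $g^1,\dots,g^n:\Y\to\Sigma\X$ which give a basis of the morphism space at every point.
Put
\[ S=U\times k^n,\qquad g=c_1g^1+\dots+c_ng^n, \]
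where the $c_m$ are the coordinates of $k^n$. We call the family $\R$ over $S$ defined by \eqref{eq:R} the \emph{universal extension} of $\Y$ by $\X$.

\begin{theorem}\label{T:full}
If $\X$ and $\Y$ are full, so is their universal extension $\R$.
\end{theorem}
\begin{proof}
We work at a general point of $S$ and omit it from the notation. Let $\rho$ and $t$ be as in Corollary \ref{C:ext}. By the long exact sequences, the maps
\[ \C(\Y,\Sigma\X)\xrightarrow{\Sigma i\circ}\C(\Y,\Sigma\R),\quad \C(\Y,\Sigma\R)\xrightarrow{\circ p}\C(\R,\Sigma\R),\quad \C(\X,\Sigma\X)\xrightarrow{\Sigma i\circ}\C(\X,\Sigma\R) \]
have kernels of dimensions $\rho(\Y)$, $t(\R)$ and $\rho(\X)$ respectively.

The tangent space is $\Theta=\Theta_1\oplus\Theta_2\oplus k^n$. Along $\Theta'=\Theta_2\oplus k^n$ the family $\X$ is constant, so the first column of $\dot q_\R$ vanishes.
The second column is then a cocycle, whose class we denote by $\lambda(\theta)\in\C(\Y,\Sigma\R)$.
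For $\theta=(\theta_2,c)\in\Theta'$ we read from \eqref{eq:R} that
\[ \kappa_\R(\theta)=\lambda(\theta)\,p,\qquad(\Sigma p)\,\lambda(\theta)=\kappa_\Y(\theta_2),\qquad\lambda(0,c)=(\Sigma i)\sum_mc_mg^m. \]
By the last two equalities, $\img\lambda$ contains the kernel of $\C(\Y,\Sigma p)$, which has dimension $\ext(\Y,\X)-\rho(\Y)$, and the quotient is $\img\kappa_\Y$. The first equality now gives
\begin{equation}\label{eq:count1} \dim\kappa_\R(\Theta')\geq\rank\kappa_\Y+\ext(\Y,\X)-\rho(\Y)-t(\R). \end{equation}
For any $\theta\in\Theta$ with first component $\theta_1$, we have $\kappa_\R(\theta)\,i=(\Sigma i)\,\kappa_\X(\theta_1)$ by \eqref{eq:nat}.
So composition with $i$ kills $\kappa_\R(\Theta')$ and maps $\kappa_\R(\Theta)$ onto $(\Sigma i)\img\kappa_\X$. Hence
\begin{equation}\label{eq:count2} \rank\kappa_\R-\dim\kappa_\R(\Theta')\geq\rank\kappa_\X-\rho(\X). \end{equation}
Add \eqref{eq:count1} and \eqref{eq:count2}, and use the fullness of $\X$ and $\Y$. By Corollary \ref{C:ext} the result is $\rank\kappa_\R\geq\frac12\ext(\R,\R)$.
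\end{proof}

\begin{example}
Let $Q$ have two vertices and three arrows $1\to2$, and let $\X$ and $\Y$ be tautological of weights $(0,1)$ and $(1,-2)$.
At a general point, $F\X$, $F\Y$ and $F\R$ have dimension vectors $(0,1)$, $(1,1)$ and $(1,2)$.
Here $\rank\kappa_\X=\rho(\X)=0$, $\rank\kappa_\Y=\ext(\Y,\X)=2$ and $\rho(\Y)=t(\R)=1$.
The count leaves $2+2-1-1=2$ parameters. Indeed, general representations of dimension vector $(1,2)$ are parametrized by $\mathbb{P}^2$.
\end{example}

\section{The General Ranks}\label{S:GR}
It remains to apply the functor $F$.

\begin{proposition}\label{P:tri}
Let $\X$ and $\Y$ be full of weights $\delta$ and $\ep$, and let $\X\to\R\to\Y\xrightarrow{g}\Sigma\X$ be the universal extension.
For every $i\in\mathbb{Z}$, the homomorphism $F\Sigma^ig_s$ is general in $H(\tau^i\ep,\tau^{i+1}\delta)$, and $\Sigma^i\R$ is full of weight $r_{\tau^i\ep}(\tau^i\delta)$.
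\end{proposition}
\begin{proof}
Up to sign, $\Sigma^i\R$ is the universal extension of $\Sigma^i\Y$ by $\Sigma^i\X$. So by Corollary \ref{C:inv} we may assume $i=0$.

Apply Lemma \ref{L:spread}(1) to the pairs $(\T_v,\Y)$ and $(\T_v,\Sigma\X)$. On a dense open subset $S'\subseteq S$ we get bases of $F\Y_s$ and $F\Sigma\X_s$ in which the arrows of $Q$ and $Fg_s$ are matrices of regular functions.
Letting $G=\GL_{\dv(\ep)}\times\GL_{\dv(\tau\delta)}$ change the bases, we obtain a morphism from $G\times S'$ to the variety of triples $(E,N,\phi)$ with $\phi\in\Hom_J(E,N)$.

The families $\Y$ and $\Sigma\X$ are full and depend on independent parameters. So by Proposition \ref{P:full}, the pairs $(E,N)$ which occur form a dense subset of $\PC(\ep)\times\PC(\tau\delta)$.
Over each such pair, the $\phi$ which occur are dense in $\Hom_J(E,N)$, because $g$ takes all values along $k^n$ and $F$ is surjective on morphisms.
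As $H(\ep,\tau\delta)$ is a vector bundle over a dense open set of pairs, an open subset of $G\times S'$ dominates it. This proves the first claim.

In particular $\rank Fg_s=\rank(\ep,\tau\delta)$ for general $s$, and (C3) gives $\ind\R_s=r_\ep(\delta)$. The family $\R$ is full by Theorem \ref{T:full}.
\end{proof}

Since $\tau^{-1}\ep=-\epc$, the two operators are related by
\begin{equation}\label{eq:lr} l_\ep(\delta)=r_\delta(\tau^{-1}\ep). \end{equation}
Here is the precise form of Theorem \ref{T:intro-seq}.

\begin{theorem}\label{T:seq} Let $\delta$ and $\ep$ be any weight vectors.
\begin{enumerate}
\item There are exact sequences \eqref{eq:rseq}, indexed by an irreducible variety, in which $(\mc{M},\mc{E})$ is general in $\PHom(\delta)\times\PHom(\ep)$, $\mc{R}$ is general of weight $r_\ep(\delta)$, and each $h_i$ is general in $H(\tau^i\ep,\tau^{i+1}\delta)$.
\item There are exact sequences \eqref{eq:lseq}, indexed by an irreducible variety, in which $(\mc{M},\mc{E})$ is general in $\PHom(\delta)\times\PHom(\ep)$, $\mc{L}$ is general of weight $l_\ep(\delta)$, and each $g_i$ is general in $H(\tau^i\delta,\tau^i\ep)$.
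\end{enumerate}
Moreover, $\tau^i(r_\ep(\delta))=r_{\tau^i\ep}(\tau^i\delta)$ and $\tau^i(l_\ep(\delta))=l_{\tau^i\ep}(\tau^i\delta)$ for all $i$.
\end{theorem}
\begin{proof}
The functor $F$ turns the triangles of a universal extension into long exact sequences.
Take $(\X,\Y)=(\X^\delta,\X^\ep)$ for (1) and $(\X,\Y)=(\Sigma^{-1}\X^\ep,\X^\delta)$ for (2).
In both cases the base dominates $\PHom(\delta)\times\PHom(\ep)$, so $(\mc{M},\mc{E})$ is a general pair.
The other claims in (1) and (2) follow from Propositions \ref{P:tri} and \ref{P:full}, together with \eqref{eq:lr}.
For the last statement, compare the weights of $\Sigma^i\R$ given by Corollary \ref{C:inv} and by Proposition \ref{P:tri}.
\end{proof}

Thus we may prescribe finitely many dense open conditions on the pair $(\mc{M},\mc{E})$ and on the homomorphisms $h_i$. Every presentation in some dense open subset of $\PHom(r_\ep(\delta))$ then occurs as $\mc{R}$ in a sequence satisfying them. The same holds for $\mc{L}$.

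\section{Mutation of General Ranks}\label{S:mu}
\begin{theorem}\label{T:mu}
Let $u$ be a vertex on no $2$-cycle, and keep the notation of Theorem \ref{T:intro-mu}.
For all $\delta$ and $\ep$, the equalities \eqref{eq:comm}, \eqref{eq:mur} and \eqref{eq:mul} hold. For $v\neq u$ we have $\gamma_r'(v)=\gamma_r(v)$ and $\gamma_l'(v)=\gamma_l(v)$.
\end{theorem}
\begin{proof}
Let $\X\to\R\to\Y\xrightarrow{g}\Sigma\X$ be the universal extension for $\X=\X^\delta$ and $\Y=\X^\ep$.
By Proposition \ref{P:tri}, $\R$ is full of weight $r_\ep(\delta)$, and $\rank Fg_s=\gamma_r$ for general $s$.
By Corollary \ref{C:inv}, the weights of $\X$, $\Y$ and $\R$ with respect to $\T'$ are $\delta'$, $\ep'$ and $\mu_u(r_\ep(\delta))$.
Now apply Proposition \ref{P:tri} to the same families, with $\T'$ in place of $\T$. It gives $\mu_u(r_\ep(\delta))=r_{\ep'}(\delta')$ and $\rank F'g_s=\gamma_r'$.

Fix a general $s$, and use Lemma \ref{L:two} for the triangle at $s$ and the first exchange triangle of (C4).
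For $v\ne u$, both $\gamma_r(v)$ and $\gamma_r'(v)$ equal $\rho(\T_v)$. Also $\gamma_r(u)=\rho(\T_u)$ and $\gamma_r'(u)=\rho(\T_u^*)$.
The number
\[ t(\Z)=\dim\coker\Bigl(\bigoplus_{v\to u}F\Z(v)\to F\Z(u)\Bigr) \]
is the multiplicity of $P_u$ in the projective cover of $F\Z$. It equals $[\eta(u)]_+$ whenever $\Z$ is the cone of an element of $\PHom(\eta)$.
By Proposition \ref{P:full} this applies to $\X_s$, $\R_s$ and $\Y_s$. So the lemma reads
\[ \gamma_r(u)-\gamma_r[b_u]_++\gamma_r'(u)=[\delta(u)]_+-[r_\ep(\delta)(u)]_++[\ep(u)]_+, \]
which is \eqref{eq:mur}.

To get the statements for $l_\ep$ and $\gamma_l$, replace $(\delta,\ep)$ by $(\tau^{-1}\ep,\delta)=(-\epc,\delta)$. Then use \eqref{eq:lr} and the fact that $\mu_u$ commutes with $\tau^{-1}$.
\end{proof}

\begin{remark}
The mutation invariants of \cite[Proposition 1.5]{F} are obtained there under the assumption that the operators commute with $\mu_u$. By Theorem \ref{T:mu} this assumption always holds.
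We make no claim about \cite[Conjecture 1.3]{F}, on mutating a pair of weights to one of completely extremal rank. Our proof shows only that the two main theorems do not depend on it.
\end{remark}

\end{document}
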